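\documentclass[aps,prd,twocolumn,amssymb,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\as}{a_s}
\newcommand{\nf}{n_f}
\newcommand{\ps}{\mathrm{ps}}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\vt}{\vartheta}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{Small-$x$ double logarithms of the singlet splitting functions in QCD beyond four loops}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Splitting functions determine how parton distributions change with the resolution scale.
At four loops, the exact singlet splitting functions contain $\zeta_2$ terms at small momentum fractions that contradict the existing resummation of next-to-next-to-leading double logarithms.
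We trace these terms to the phase of soft-gluon exchange and resum them to all orders in the $\overline{\mathrm{MS}}$ scheme, for all four singlet entries and with full dependence on the number of colors.
The calculation assumes the factorization behind infrared evolution equations, and it keeps the ansatz of the earlier resummation for all other contributions.
It reproduces the four-loop terms, including their quartic color factors, with no adjustable parameter.
We predict the five-loop coefficients and find that the leading-color agreement observed in the pure-singlet case ends at four loops.
\end{abstract}

\maketitle

\section{Introduction}

Predictions for hadron colliders rely on parton distributions, whose scale dependence follows from the QCD splitting functions~\cite{DGLAP}.
These are now known analytically through four loops.
Gehrmann, von Manteuffel, Sotnikov and Yang obtained the non-singlet~\cite{ns4} and pure-singlet~\cite{ps4} functions and, with Schneider, the remaining singlet entries~\cite{singlet4}.
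Beyond this order, much of the analytic information comes from resummation.
However, Ref.~\cite{ps4} found that the resummation of small-$x$ double logarithms by Davies, Kom, Moch and Vogt~\cite{DKMV} fails for the pure-singlet $\zeta_2$ term at next-to-next-to-leading logarithmic (NNLL) accuracy, and left the reason as an open question.
The other singlet entries show the same failure, even at leading color~\cite{singlet4}.
In this work, we identify the missing contribution and use it to extend the NNLL terms of the singlet matrix from four loops to all orders.
The result rests on two factorization assumptions, which are stated in Sec.~\ref{sec:method}.

We consider the gauge group SU($N_c$) with $\nf$ massless flavors in the $\overline{\mathrm{MS}}$ scheme.
The singlet matrix is expanded as $P=\sum_{k\geq0}\as^{k+1}P^{(k)}$ with $\as=\alpha_s/(4\pi)$, and its quark entry is $P_{qq}=P^+_{\mathrm{ns}}+P_\ps$.
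The double logarithms appear at the power $x^0$, so they correspond to the poles of
\begin{equation}
 P(\om)=\int_0^1\dd x\,x^{\om-1}P(x)
\end{equation}
at $\om=0$.
We set $\la=2\as$ and count $\la\sim\om^2$.
The leading logarithms (LL) are then~\cite{DKMV}
\begin{equation}
 P_0=\frac{\om}{2}\Big(1-\sqrt{1-4\la A/\om^2}\,\Big),
 \label{eq:LL}
\end{equation}
where $A$ is the first of the two matrices
\begin{equation}
 A=\begin{pmatrix}C_F&\nf\\-2C_F&-2C_A\end{pmatrix},\qquad
 G=\begin{pmatrix}C_F&0\\0&C_A\end{pmatrix}.
\end{equation}
The constant $\zeta_2$ first occurs at NNLL, in a contribution that we write as
\begin{equation}
 \delta P=\zeta_2\sum_{k\geq1}\la^k\om^{3-2k}\,p_k\,.
 \label{eq:deltaP}
\end{equation}
For $k\geq2$, the corresponding coefficient of $\log^{2k-4}(x)$ in $P^{(k-1)}$ is $2^k\zeta_2\,p_k/(2k-4)!$.
We denote by $\Delta^{(k-1)}$ the amount by which this coefficient exceeds the prediction of Ref.~\cite{DKMV}.
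The exact four-loop calculations give~\cite{ps4,singlet4}
\begin{widetext}
\begin{align}
 \Delta^{(3)}_\ps&=\zeta_2\nf\Big[4C_AC_F^2-\frac{10}{3}C_A^2C_F+64\frac{d_{FF}}{N_c}\Big],\nonumber\\
 \Delta^{(3)}_{qg}&=\zeta_2\nf\Big[\frac{14}{3}C_A^3+12C_A^2C_F-36C_AC_F^2+24C_F^3+\nf(4C_AC_F-2C_A^2)-32\frac{d_{FA}}{N_A}\Big],\nonumber\\
 \Delta^{(3)}_{gq}&=\zeta_2\Big[-\frac{52}{3}C_A^3C_F-8C_A^2C_F^2+16C_AC_F^3-4\nf C_A^2C_F+32\frac{d_{FA}}{N_c}\Big],\nonumber\\
 \Delta^{(3)}_{gg}&=\zeta_2\Big[-8C_A^4+\nf\Big(\frac{32}{3}C_A^3-24C_A^2C_F+8C_AC_F^2+64\frac{d_{FA}}{N_A}\Big)\Big],
 \label{eq:data}
\end{align}
\end{widetext}
with $d_{RR'}=d_R^{abcd}d_{R'}^{abcd}$, $N_A=N_c^2-1$ and
\begin{equation}
 \frac{d_{FF}}{N_A}=\frac{N_c^4-6N_c^2+18}{96N_c^2},\quad
 \frac{d_{FA}}{N_A}=\frac{N_c(N_c^2+6)}{48}.
 \label{eq:quartic}
\end{equation}

Our calculation builds on several earlier results.
Kirschner and Lipatov~\cite{KL} introduced infrared evolution equations for double logarithms, including a soft-gluon term that changes the signature of the amplitude.
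Bartels, Ermolaev and Ryskin~\cite{BER} extended them to quark--gluon mixing in polarized scattering.
In the non-singlet sector, Velizhanin's generalized double-logarithmic equation~\cite{Velizhanin} is violated by $\zeta_2$ terms, and Moch and Vogt~\cite{MV} suggested a squared imaginary phase as the origin of the four-loop ones.
The closest work is that of Adelaja, Prygarin and Madjuogang Sandeu~\cite{APS}.
They proposed keeping the signature-changing term for even signature, reproduced the non-singlet violations at three and four loops, and predicted the higher non-singlet orders.
We use the same mechanism.
The singlet case requires three further ingredients, which we supply: the coupled color channels of unpolarized quarks and gluons, the conversion of a non-commuting evolution matrix to the $\overline{\mathrm{MS}}$ scheme, and an all-order form of the singlet $\zeta_2$ terms of Ref.~\cite{DKMV}.

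\section{Methodology}
\label{sec:method}

We consider the term of order $s^0$ in the spin-averaged forward amplitudes $M$ of two partons, with a lower cutoff $\mu$ on all virtual transverse momenta.
In $d=4-2\ep$ dimensions we count $\ep\sim\om$.
Since $\zeta_2$ first occurs at NNLL, the four-dimensional beta function and the $\mathcal{O}(\ep)$ terms of the Born kernels do not affect $\delta P$.
On functions of the coupling we can therefore use
\begin{equation}
 \frac{\dd}{\dd\log\mu^2}=-\ep\vt\,,\qquad \vt=\la\frac{\partial}{\partial\la}\,.
\end{equation}
The parts of $M$ with even and odd signature are represented as
\begin{equation}
 \frac{M^\pm}{g^2}=\int\frac{\dd\om}{2\pi i}\,e^{\om L}\,\eta^\pm\,\frac{F^\pm(\om)}{\la}\,,
 \label{eq:mellin}
\end{equation}
where $g$ is the bare coupling, $L=\log(s/\mu^2)-i\pi/2$, $\eta^+=\cos(\pi\om/2)$ and $\eta^-=-i\sin(\pi\om/2)$.
Both signatures then have the same relation to the $s$-channel discontinuity.
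Their Born terms are $\la\mathcal{A}/\om$, where $\mathcal{A}$ is the $x^0$ coefficient of the one-loop real-emission kernel with open color indices.
The derivative $-\dd/\dd\log\mu^2$ of Eq.~\eqref{eq:mellin} acts on $F^\pm$ as
\begin{equation}
 \cD=\om-\ep+\ep\vt\,.
\end{equation}

The dependence on $\mu$ comes from the partons of lowest transverse momentum~\cite{KL,BER}.
If these form a $t$-channel pair, they divide the amplitude into two and contribute $(F^\pm)^2$.
If the softest parton is a gluon, it couples to the external legs through the dipole operator~\cite{KL,dipole}
\begin{multline}
 2\la\Big[\bT_1\!\cdot\!\bT_2\log\frac{-s-i0}{\mu^2}+\bT_1\!\cdot\!\bT_4\log\frac{s}{\mu^2}\Big]\\
 =-\la\big[\bT_t^2\,L+i\pi\,\bT_{s-u}^2\big],
\end{multline}
where $\bT_t^2$ is the $t$-channel Casimir and $\bT_{s-u}^2=\bT_1\!\cdot\!\bT_2-\bT_1\!\cdot\!\bT_4$ reverses the signature.
Replacing $L$ by $-\partial_\om$, we obtain
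\begin{multline}
 \cD F^\pm=\la\mathcal{A}+(F^\pm)^2+\frac{\la\bT_t^2}{\eta^\pm}\,\partial_\om(\eta^\pm F^\pm)\\
 -i\pi\la\,\frac{\eta^\mp}{\eta^\pm}\,\bT_{s-u}^2F^\mp.
 \label{eq:iree}
\end{multline}
We call the last term the phase term.
For odd signature its weight is $\pi\cot(\pi\om/2)\simeq2/\om$, and it contributes at LL.
For even signature the weight is $-\pi\tan(\pi\om/2)\simeq-3\zeta_2\om$, which is an NNLL effect.
In the even color singlet, where $\bT_t^2=0$, the phase term is the only link to colored exchanges, and these are needed only at LL.

The even color-singlet wave $F$ governs the cutoff dependence of the partonic structure functions.
We collect those for a photon and for a scalar probe of the gluon in a $2\times2$ matrix $T$, so that $-\dd T/\dd\log\mu^2=TF$.
Let $Y=1+\mathcal{O}(\la)$ solve $-\ep\vt Y=FY$.
Then $TY$ does not depend on $\mu$, and the limit $\mu\to0$ at $\ep<0$ identifies it with the unfactorized matrix $\hat T$ of dimensional regularization.
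Mass factorization gives
\begin{equation}
 \hat T=\tilde C Z\,,\qquad Y=CZ\,,\qquad -\ep\vt Z=PZ\,,
 \label{eq:fact}
\end{equation}
where $Z-1$ consists of poles in $\ep$, while $\tilde C$ and $C$ are regular at $\ep=0$.

We make the following two assumptions.
\begin{enumerate}
\item[(i)] Equation~\eqref{eq:iree} describes all color channels of the $s^0$ term at LL, and it gives the leading effect of the phase on $F$.
\item[(ii)] All other NNLL contributions to $\hat T$ obey the ansatz of Ref.~\cite{DKMV}: at order $\la^k$, their only singularities near $\om=0$ are simple poles at $\om=-l\ep$ with $1\leq l\leq k$.
\end{enumerate}
We do not prove these statements from Feynman diagrams.
The remaining steps are algebraic and use no four-loop input.

We first resolve Eq.~\eqref{eq:iree} into color channels.
A $t$-channel pair is described by a color matrix $\rho_q$ for quarks, summed over flavors and including antiquarks, and a matrix $\rho_g$ for gluons.
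The latter is symmetric for even and antisymmetric for odd signature.
With fundamental generators $t^a$ and adjoint generators $t_A^a$, the Born kernel is
\begin{align}
 (\mathcal{A}\rho)_q&=t^a\rho_qt^a+2\nf\,\rho_g^{ab}\,t^at^b,\nonumber\\
 (\mathcal{A}\rho)_g^{ab}&=-2(t_A^c\rho_gt_A^c)^{ab}-\tr(t^a\rho_qt^b\pm t^b\rho_qt^a).
 \label{eq:born}
\end{align}
An amplitude is a linear map between such states.
By color conservation,
\begin{equation}
 \bT_{s-u}^2M=-\tfrac12V^aMV^a,
\end{equation}
where $V^a$ takes the anticommutator of $\rho$ with the generator of its own representation.

The operator $V^a$ maps the singlet to the odd adjoint channel $\mathbf{8}_a$, whose wave we call $\Phi$.
It maps $\mathbf{8}_a$ to four even channels: the singlet, the symmetric adjoint $\mathbf{8}_s$, and two purely gluonic representations $R_\pm$ with Casimirs $2(N_c\pm1)$.
For $N_c=3$, $R_+$ is the $\mathbf{27}$ and $R_-$ is absent.
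As quark and gluon coordinates we use $(\tr\rho_q,\tr\rho_g)$ in the singlet, $(\tr t^c\rho_q,\tr t_A^c\rho_g)$ in $\mathbf{8}_a$, and $(\tr t^c\rho_q,d^{cab}\rho_g^{ab})$ in $\mathbf{8}_s$.
Equation~\eqref{eq:born} then gives the Born matrices $A_R$ of Table~\ref{tab:channels} and, in the channel $\mathbf{8}_a$,
\begin{equation}
 B_1=\begin{pmatrix}C_F-C_A/2&\nf/2\\-C_A&-C_A\end{pmatrix}.
\end{equation}

\begin{table}
\caption{\label{tab:channels}Casimirs $C_R$, Born matrices $A_R$ and weights $K_R$ of the even-signature channels, with $u=(N_c^2-4)/N_c$.}
\begin{ruledtabular}
\begin{tabular}{cccc}
$R$&$C_R$&$A_R$&$K_R$\\ \hline\\[-2ex]
$\mathbf{1}$&$0$&$A$&$4G/N_A$\\[1ex]
$\mathbf{8}_s$&$N_c$&$\begin{pmatrix}-\frac{1}{2N_c}&\frac{\nf}{2}\\-u&-N_c\end{pmatrix}$&$\mathrm{diag}(u,N_c)$\\[3ex]
$R_\pm$&$2(N_c\pm1)$&$\mathrm{diag}(0,\pm2)$&$\mathrm{diag}\big(0,N_c\frac{N_c\pm3}{N_c\pm1}\big)$
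\end{tabular}
\end{ruledtabular}
\end{table}

The required projections of the phase term are
\begin{align}
 (\bT_{s-u}^2F^-)_{\mathbf{1}}&=-2\,\Phi G\,,\nonumber\\
 (\bT_{s-u}^2F^+)_{\mathbf{8}_a}&=-\frac12\sum_RK_RF_R\,,
 \label{eq:proj}
\end{align}
with the weights $K_R$ of Table~\ref{tab:channels}.
The first line and $K_{\mathbf{1}}$ follow because $V^a$ maps the unit matrix to twice the generator.
The weight of $\mathbf{8}_s$ follows from $\{t^a,t^b\}=\delta^{ab}/N_c+d^{abc}t^c$, $d^{cef}\{t_A^a,t_A^b\}^{ef}=N_cd^{abc}$ and $d^{abc}d^{abe}=u\,\delta^{ce}$.
The last two weights are fixed by the sum rules
\begin{equation}
 \sum_R(K_R)_{gg}=3N_c\,,\quad \sum_R(K_RA_R)_{gg}=-N_c^2\,,
\end{equation}
which express $V^aV^at_A^c=3N_c\,t_A^c$ and $V^a[t_A^b(V^at_A^c)t_A^b]=\frac12N_c^2\,t_A^c$.
We arrive at the triangular system
\begin{align}
 \cD F_R&=\la A_R+F_R^2+\la C_R\,\partial_\om F_R\,,\label{eq:even}\\
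 \cD\Phi&=\la B_1+\Phi^2+\frac{\la}{\om}\Big[C_A\partial_\om(\om\Phi)-\sum_RK_RF_R\Big],\label{eq:odd}\\
 \cD F&=\la A+F^2+6\zeta_2\,\la\om\,\Phi G\,.\label{eq:singlet}
\end{align}
Its power-series solution is unique, since $\cD$ multiplies $\la^k$ by $\om+(k-1)\ep$.

Next we determine the contributions allowed by assumption (ii), which we call ladder terms.
Their LL and NNLL parts at order $\la^k$ are homogeneous in $(\om,\ep)$, of degrees $-2k$ and $2-2k$, and have at most $k$ poles in $\ep$.
The LL matrix and a ladder term $X$ in its $\zeta_2$ correction are therefore
\begin{align}
 \hat T_0&=\sum_{k\geq0}\frac{(-\la A)^k}{k!\,\ep^k\prod_{l=1}^k(\om+l\ep)}\,,\nonumber\\
 X&=\sum_{k\geq1}\frac{\la^k\,Q_k(\om,\ep)}{\ep^k\prod_{l=1}^k(\om+l\ep)}\,,
 \label{eq:ladderform}
\end{align}
with matrix-valued quadratic forms $Q_k$.
The function $f$ defined by $-\ep\vt\hat T_0=f\hat T_0$ obeys $(\om+\ep\vt)f=\la A+f^2$ and tends to $P_0$ as $\ep\to0$.
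Hence $\hat T_0=\tilde C_0Z_0$ with regular $\tilde C_0$, where $Z_0=e^{-W/\ep}$ and
\begin{equation}
 W=\vt^{-1}P_0=2P_0+\om\log(1-P_0/\om)\,.
\end{equation}
The simple pole of $Z$ has residue $-\vt^{-1}P$.
Linearizing Eq.~\eqref{eq:fact}, we find that $X$ contributes
\begin{equation}
 \delta P^{\mathrm{lad}}=-\vt\Res_{\ep=0}\big[\tilde C_0^{-1}XZ_0^{-1}\big].
 \label{eq:res}
\end{equation}

To evaluate this for every $X$, we define linear operators $h_k$ and $w$ on $2\times2$ matrices by
\begin{align}
 h_k\,\alpha&=\sum_{j=0}^kA^j\alpha A^{k-j},\nonumber\\
 w&=\sum_{k\geq1}\frac{(2k-2)!}{k!^2}\,\frac{\la^k}{\om^{2k-1}}\,h_{k-1}\,.
\end{align}
The commutator with $W$ is then $\ad_W=w\ad_A$, and $w=P_0A^{-1}$ on matrices that commute with $A$.
We claim that the general ladder contribution is
\begin{equation}
 \delta P^{\mathrm{lad}}=\zeta_2\,\vt\Big[\om^2w\,\alpha_1+\frac{\om}{2}w^2\alpha_2+\frac13w^3\alpha_3\Big],
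 \label{eq:ladder}
\end{equation}
with three constant matrices $\alpha_j$.
As all coefficients are polynomials in the entries of $A$, it suffices to show this for invertible $A$ with distinct eigenvalues.

For $j=0,1,2$, constant $v$, and constant $v'$ commuting with $A$, both
\begin{equation}
 \ep^j\om^{2-j}[v,\hat T_0]\quad\text{and}\quad \ep^j\om^{2-j}v'\vt^{j+1}\hat T_0
 \label{eq:family}
\end{equation}
are ladder terms.
Their residues in Eq.~\eqref{eq:res} are $-\om^{2-j}(-\ad_W)^{j+1}v/(j+1)!$ and $\om^{2-j}(-P_0)^{j+1}v'$.
Together they generate Eq.~\eqref{eq:ladder} with arbitrary $\alpha_j$, and thus arbitrary values of $\delta P^{\mathrm{lad}}$ through three loops.
The further ladder term $(\la c_1+\ep\om c_2\vt+\ep^2c_3\vt)\hat T_0$ has no residue.
At $\om=1$ it shifts the coefficients of $\la$, $\la\ep$ and $\la^2$ in $\tilde C$ by $c_1-c_2A$, $(c_2-c_3)A$ and $(c_1-2c_2A)A$, which are again arbitrary.
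By Eq.~\eqref{eq:fact}, these six matrices determine the coefficients of $\ep^{-k}$, $\ep^{1-k}$ and $\ep^{2-k}$ at every order $\la^k$, and therefore all three coefficients of $Q_k$.
Every $X$ is thus a combination of the terms just listed, which establishes Eq.~\eqref{eq:ladder}.

It remains to convert the phase term to the $\overline{\mathrm{MS}}$ scheme.
In terms of $Y$, Eq.~\eqref{eq:singlet} is linear,
\begin{equation}
 -\ep\vt\,\cD Y=(\la A+6\zeta_2\la\om\Phi G)\,Y.
\end{equation}
The Born term of $\Phi$ adds a constant of order $\la^2$ to the bracket.
By induction, it changes $Y$ by a series like $X$, but with $l$ running from $0$ to $k-1$.
Applying $\om/(\om+\ep\vt)$, which alters only the regular factor $C$, turns this series into a ladder term.
We may thus absorb the Born term into the $\alpha_j$.
Writing $F=F_{\mathbf{1}}+\delta F$, we are left with
\begin{equation}
 \cD\,\delta F-\{F_{\mathbf{1}},\delta F\}=6\zeta_2\,\la\,(\om\Phi-\la B_1)\,G\,.
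 \label{eq:deltaF}
\end{equation}

Equation~\eqref{eq:fact} implies $FC=CP-\ep\vt C$.
At LL all matrices commute, and
\begin{equation}
 \log C_0=\frac{\vt^{-1}(P_0-F_{\mathbf{1}})}{\ep}=\frac{\la^2A^2}{2\om^3(\om+\ep)}+\mathcal{O}(\la^3).
 \label{eq:C0}
\end{equation}
With $C=C_0(1+c)$, the first-order terms give
\begin{align}
 \delta P^{\mathrm{ph}}&=\phi+[P_0,c]+\ep\vt c\,,\nonumber\\
 \phi&=C_0^{-1}\delta F\,C_0=\sum_{m\geq0}\ep^m\phi_m\,.
 \label{eq:phi}
\end{align}
The left-hand side of the first line is independent of $\ep$.
The Taylor coefficients of $c$ therefore satisfy $\vt c^{(m)}=-\phi_{m+1}-[P_0,c^{(m+1)}]$, and iteration yields
\begin{equation}
 \delta P^{\mathrm{ph}}=\sum_{m\geq0}\big(-\ad_{P_0}\vt^{-1}\big)^m\phi_m\,.
 \label{eq:msbar}
\end{equation}
Each commutator raises the power of $\la$, so the sum is finite at every loop order.
The complete result is $\delta P=\delta P^{\mathrm{lad}}+\delta P^{\mathrm{ph}}$.

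\section{Results}

Iterating Eq.~\eqref{eq:even} gives
\begin{equation}
 \sum_RK_RF_R=\frac{\la U_1}{\om}+\frac{\la^2U_2}{\om^2(\om+\ep)}+\frac{\la^3U_3}{\om^5}+\ldots,
\end{equation}
with
\begin{align}
 U_1&=\sum_RK_RA_R\,,\quad U_2=\sum_RK_RA_R(A_R-C_R),\nonumber\\
 U_3&=\sum_RK_RA_R(A_R-C_R)(2A_R-3C_R).
\end{align}
Here and below, the last displayed order in $\la$ is taken at $\ep=0$, which suffices through five loops.
Equation~\eqref{eq:odd} then gives
\begin{multline}
 \Phi=\frac{\la B_1}{\om}+\frac{\la^2B_2}{\om^2(\om+\ep)}\\
 +\la^3\,\frac{B_3+C_AB_2\,\ep/(\om+\ep)}{\om^3(\om+\ep)(\om+2\ep)}+\frac{\la^4B_4}{\om^7}+\ldots,
\end{multline}
where
\begin{align}
 B_2&=B_1^2-U_1\,,\nonumber\\
 B_3&=\{B_1,B_2\}-2C_AB_2-U_2\,,\nonumber\\
 B_4&=\{B_1,B_3\}+B_2^2-4C_AB_3-U_3\,.
\end{align}
The entries of these matrices are listed in Table~\ref{tab:matrices}.

\begin{table*}
\caption{\label{tab:matrices}The matrices $U_k$ and $B_k$. In each case the $gq$ entry equals $-2N_c/\nf$ times the $qg$ entry.}
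\renewcommand{\arraystretch}{1.6}
\begin{ruledtabular}
\begin{tabular}{clll}
&$qq$&$qg/\nf$&$gg$\\ \hline
$U_1$&$\frac12+\frac{1}{N_c^2}$&$\frac12N_c$&$-N_c^2$\\
$U_2$&$N_c-\frac{11}{4N_c}-\frac{1}{2N_c^3}-\nf\big(\frac12N_c^2-2+\frac{6}{N_c^2}\big)$&$-N_c^2+\frac34$&$2N_c^3-\nf\big(\frac12N_c^2+2\big)$\\
$U_3$&$-N_c^2+\frac{13}{4}+\frac{25}{4N_c^2}+\frac{1}{2N_c^4}$&$5N_c^3-\frac{21}{4}N_c-\frac{19}{4N_c}$&$-10N_c^4+48N_c^2$\\
&$\quad+\nf\big(\frac72N_c^3-23N_c+\frac{48}{N_c}+\frac{12}{N_c^3}\big)$&$\quad-\nf\big(\frac12N_c^2+\frac{4}{N_c^2}\big)$&$\quad+\nf\big(\frac92N_c^3+\frac{21}{2}N_c+\frac{2}{N_c}\big)$\\ \hline
$B_2$&$-\frac12-\frac{3}{4N_c^2}-\frac12\nf N_c$&$-N_c-\frac{1}{4N_c}$&$2N_c^2-\frac12\nf N_c$\\
$B_3$&$\frac{19}{4N_c}+\frac{5}{4N_c^3}+\nf\big(\frac72N_c^2-1+\frac{6}{N_c^2}\big)$&$5N_c^2+\frac14-\frac{1}{4N_c^2}-\frac12\nf N_c$&$-10N_c^3+\nf\big(\frac92N_c^2+\frac52\big)$\\
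$B_4$&$N_c^2-22-\frac{61}{4N_c^2}-\frac{19}{16N_c^4}+\frac54\nf^2N_c^2$&$-37N_c^3+\frac32N_c+\frac{73}{8N_c}+\frac{15}{16N_c^3}$&$74N_c^4-48N_c^2+\frac54\nf^2N_c^2$\\
&$\quad-\nf\big(\frac{59}{2}N_c^3-\frac{45}{2}N_c+\frac{559}{8N_c}+\frac{18}{N_c^3}\big)$&$\quad+\nf\big(8N_c^2+\frac54+\frac{7}{N_c^2}\big)$&$\quad-\nf\big(\frac{91}{2}N_c^3+27N_c+\frac{13}{8N_c}\big)$
\end{tabular}
\end{ruledtabular}
\end{table*}

We abbreviate $b_k=B_kG$ and set $\om=1$ in the expansions that follow.
Equations~\eqref{eq:deltaF}--\eqref{eq:msbar} and \eqref{eq:ladder} become
\begin{widetext}
\begin{align}
 \frac{\phi}{6\zeta_2}={}&\frac{\la^3b_2}{(1+\ep)(1+2\ep)}
 +\la^4\,\frac{b_3+\{A,b_2\}+C_Ab_2\,\ep/(1+\ep)}{(1+\ep)(1+2\ep)(1+3\ep)}\nonumber\\
 &+\la^5\Big[b_4+\{A,b_3\}+\frac32A^2b_2+2Ab_2A+\frac52b_2A^2\Big]+\ldots,\\
 \frac{\delta P^{\mathrm{ph}}}{6\zeta_2}={}&\la^3b_2+\la^4(b_3+2Ab_2)\nonumber\\
 &+\la^5\Big[b_4+\frac{5Ab_3-b_3A}{2}-\frac{C_A}{4}[A,b_2]+\frac{55A^2b_2+10Ab_2A+7b_2A^2}{12}\Big]+\ldots,
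 \label{eq:phexp}\\
 \frac{\delta P^{\mathrm{lad}}}{\zeta_2}={}&\la\alpha_1+\la^2(h_1\alpha_1+\alpha_2)+\la^3\Big[2h_2\alpha_1+\frac32h_1\alpha_2+\alpha_3\Big]
 +\la^4\Big[5h_3\alpha_1+\Big(\frac12h_1^2+\frac83h_2\Big)\alpha_2+2h_1\alpha_3\Big]\nonumber\\
 &+\la^5\Big[14h_4\alpha_1+\Big(\frac53h_1h_2+\frac{25}{4}h_3\Big)\alpha_2+\Big(\frac54h_1^2+\frac{10}{3}h_2\Big)\alpha_3\Big]+\ldots.
 \label{eq:ladexp}
\end{align}
\end{widetext}

The $\alpha_j$ are fixed by the splitting functions through three loops~\cite{MVV,VMV}.
In the notation of Eq.~\eqref{eq:deltaP}, these have $p_1=-2G$, $p_2=-2GA$ and
\begin{align}
 (p_3)_{qq}={}&-26C_F^3+24C_AC_F^2-\tfrac{15}{2}C_A^2C_F\nonumber\\
 &+\nf C_F(C_A+12C_F),\nonumber\\
 (p_3)_{qg}={}&\nf\big(-7C_F^2+12C_AC_F-\tfrac32C_A^2\big),\nonumber\\
 (p_3)_{gq}={}&6C_F^3-13C_A^2C_F\,,\nonumber\\
 (p_3)_{gg}={}&-20C_A^3+\nf(4C_F^2+12C_AC_F-3C_A^2).
\end{align}
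The four entries combine into
\begin{equation}
 p_3=6b_2-A^2G-2AGA-5GA^2.
\end{equation}
It follows that $\alpha_1=-2G$, $\alpha_2=2AG$ and $\alpha_3=-AGA-GA^2$.
Our all-order result is therefore
\begin{multline}
 \delta P=\zeta_2\,\vt\Big[-2\om^2w\,G+\om\,w^2(AG)\\
 -\frac13w^3(AGA+GA^2)\Big]
 +\sum_{m\geq0}\big(-\ad_{P_0}\vt^{-1}\big)^m\phi_m\,,
 \label{eq:main}
\end{multline}
with $\phi$ determined recursively by Eqs.~\eqref{eq:even}, \eqref{eq:odd} and \eqref{eq:deltaF}--\eqref{eq:phi}.
The phase term is proportional to $\zeta_2$, so the rational NNLL terms of Ref.~\cite{DKMV} are unchanged.

The result simplifies for the eigenvalues $P_\pm$ of the singlet matrix.
Let $A_\pm$ be the eigenvalues of $A$ and $\Pi_\pm$ its spectral projectors.
All commutators drop out of $\delta P_\pm=\tr(\Pi_\pm\delta P)$, and we find
\begin{equation}
 \delta P_\pm=\frac{2\zeta_2\la\tr\big\{\Pi_\pm\big[\la A-\om^2+3(\om\Phi-\la B_1)\big]G\big\}}{\sqrt{\om^2-4\la A_\pm}}\,,
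 \label{eq:eigen}
\end{equation}
with $\Phi$ taken at $\ep=0$.
The numerator is the $\zeta_2$ part of $P_\pm(\om-P_\pm)$ at NNLL, which would be free of poles if the equation of Ref.~\cite{Velizhanin} held for the singlet eigenvalues.
All of its poles come from $\Phi$.
A generic $\alpha_3$ would have produced additional ones, so this property is a first, three-loop indication that $B_2$ is correct.

We now compare with the four-loop results.
Reference~\cite{DKMV} treats all of $p_3$ as a ladder term.
Its prediction is thus Eq.~\eqref{eq:ladder} with $\alpha_3$ replaced by $\alpha_3+6b_2$.
For example, Eq.~\eqref{eq:ladexp} then gives
\begin{equation}
 \nf\Big(\frac{524}{9}C_F^3-\frac{148}{3}C_AC_F^2+\frac{64}{9}C_A^2C_F\Big)
\end{equation}
for the coefficient of $\zeta_2\log^4(x)$ in $P^{(3)}_\ps$, which is the published prediction.
Subtracting the ladder continuation of $6b_2$ from Eq.~\eqref{eq:phexp}, we obtain
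\begin{equation}
 \Delta^{(3)}=4\zeta_2\,(b_3-2b_2A)\,.
 \label{eq:Delta3}
\end{equation}
With Table~\ref{tab:matrices}, its entries are
\begin{align}
 \Delta^{(3)}_\ps&=\zeta_2\nf C_F\Big[-10+\frac{24}{N_c^2}\Big],\nonumber\\
 \Delta^{(3)}_{qg}&=\zeta_2\nf\Big[4N_c^3-N_c-\frac{3}{N_c^3}-2\nf\Big],\nonumber\\
 \Delta^{(3)}_{gq}&=\zeta_2C_F\Big[-16N_c^3+4N_c+\frac{4}{N_c}-4\nf N_c^2\Big],\nonumber\\
 \Delta^{(3)}_{gg}&=\zeta_2\Big[-8N_c^4+\nf\Big(2N_c^3+16N_c+\frac{2}{N_c}\Big)\Big].
 \label{eq:check}
\end{align}
After inserting Eq.~\eqref{eq:quartic}, the exact results in Eq.~\eqref{eq:data} are identical to these expressions for all $N_c$ and $\nf$.
None of the fourteen coefficients in Eq.~\eqref{eq:check} was used as input.
The comparison involves every channel of Table~\ref{tab:channels}, and its off-diagonal entries also test the first commutator in Eq.~\eqref{eq:msbar}.
At $\nf=0$, the $qq$ entries of $B_2$ and $B_3$ reduce to the non-singlet coefficients of Ref.~\cite{APS}.

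The calculation also locates the quartic color factor found in Ref.~\cite{ps4}.
The term proportional to $\nf$ in $(U_2)_{qq}$ is
\begin{equation}
 -\frac{2\nf}{N_A}\big[\tr\{t^a,t^b\}\{t^c,t^d\}\big]^2=-\nf\Big(32\frac{d_{FF}}{N_A}+\frac{C_A^2}{6}\Big).
\end{equation}
It describes two quark lines joined by four gluons, of which two form the $t$-channel pair and two supply a phase each.
Through Eq.~\eqref{eq:Delta3} it yields the term $64\zeta_2\nf d_{FF}/N_c$.

At five loops, the same subtraction gives
\begin{multline}
 \Delta^{(4)}=\frac{4\zeta_2}{15}\Big[b_4+\frac{5Ab_3-b_3A}{2}-\frac{C_A}{4}[A,b_2]\\
 -5Ab_2A-4b_2A^2\Big].
\end{multline}
The coefficients of $\log^6(x)$ in $P^{(4)}$ predicted in Ref.~\cite{DKMV} are therefore shifted by
\begin{widetext}
\begin{align}
 \Delta^{(4)}_\ps&=\frac{\zeta_2\nf C_F}{30}\Big[-183N_c^3+218N_c-\frac{466}{N_c}-\frac{168}{N_c^3}+\nf\big(16-30N_c^2\big)\Big],\nonumber\\
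 \Delta^{(4)}_{qg}&=\frac{\zeta_2\nf}{120}\Big[-628N_c^4+85N_c^2+214+\frac{95}{N_c^2}+\frac{64}{N_c^4}+\nf\Big(78N_c^3+506N_c+\frac{276}{N_c}+\frac{48}{N_c^3}\Big)\Big],\nonumber\\
 \Delta^{(4)}_{gq}&=\frac{\zeta_2C_F}{60}\Big[972N_c^4-259N_c^2-574+\frac{147}{N_c^2}+\frac{20}{N_c^4}+\nf\Big(118N_c^3+42N_c-\frac{596}{N_c}+\frac{240}{N_c^3}\Big)\Big],\nonumber\\
 \Delta^{(4)}_{gg}&=\frac{\zeta_2}{30}\Big[336N_c^5-384N_c^3-\nf\Big(172N_c^4+434N_c^2+64-\frac{12}{N_c^2}+\frac{15}{N_c^4}\Big)-\nf^2\Big(8N_c^3-28N_c+\frac{10}{N_c}\Big)\Big].
 \label{eq:five}
\end{align}
The complete five-loop matrix in Eq.~\eqref{eq:deltaP} is
\begin{align}
 p_5={}&-\frac{1}{12}\big(146A^4G+161A^3GA+231A^2GA^2+271AGA^3+391GA^4\big)\nonumber\\
 &+6b_4+15Ab_3-3b_3A-\frac32C_A[A,b_2]+\frac12\big(55A^2b_2+10Ab_2A+7b_2A^2\big).
\end{align}
\end{widetext}
For $N_c=3$, the resulting coefficients of $\zeta_2\log^6(x)$ are
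\begin{align}
 P^{(4)}_\ps:&\quad \frac{309694}{3645}\,\nf-\frac{49436}{1215}\,\nf^2\,,\nonumber\\
 P^{(4)}_{qg}:&\quad \frac{3894995}{8748}\,\nf-\frac{67907}{1458}\,\nf^2\,,\nonumber\\
 P^{(4)}_{gq}:&\quad -\frac{8225438}{6561}+\frac{774292}{2187}\,\nf\,,\nonumber\\
 P^{(4)}_{gg}:&\quad -7128+\frac{5135533}{7290}\,\nf-\frac{641}{15}\,\nf^2\,.
\end{align}
For $\nf=4$, the correction changes the pure-singlet coefficient from about $660$ to about $-311$.

Finally, we return to the observation of Ref.~\cite{ps4} that $\Delta^{(3)}_\ps$ vanishes at leading color.
In the non-singlet sector the phase term itself is color suppressed~\cite{APS}.
This is not so once gluon pairs are exchanged.
The pure-singlet parts of $b_3$ and $2b_2A$ both tend to $\frac72\nf C_FN_c^2$, and they cancel in Eq.~\eqref{eq:Delta3}.
No such cancellation occurs at the next order, where Eq.~\eqref{eq:five} gives
\begin{equation}
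 \Delta^{(4)}_\ps\to-\frac{\zeta_2}{20}\,\nf N_c^3\,(61N_c+10\nf)
\end{equation}
for $N_c\to\infty$ at fixed $\nf/N_c$.

\section{Summary and Outlook}

We have resummed the $\zeta_2$ terms in the NNLL small-$x$ double logarithms of the $\overline{\mathrm{MS}}$ singlet splitting functions.
The contribution missing from Ref.~\cite{DKMV} is the exchange of an odd-signature color-adjoint pair, converted to a singlet by the phase of a soft gluon.
With input through three loops, Eq.~\eqref{eq:main} reproduces the pure-singlet discrepancy of Ref.~\cite{ps4} and the three further discrepancies of Ref.~\cite{singlet4}.
It also determines these terms at every higher order, and it implies that the leading-color agreement in $P_\ps^{(3)}$ is particular to four loops.

The results beyond four loops are predictions that depend on assumptions (i) and (ii).
The four-loop comparison tests both, but a diagrammatic proof of them remains to be given.
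Our analysis concerns the power $x^0$ only and does not address the $1/x$ terms that dominate as $x\to0$.

Together with the rational terms of Ref.~\cite{DKMV}, the five-loop coefficients fix the three highest poles of each singlet anomalous dimension at $\om=0$.
They can serve as constraints on, or checks of, a future reconstruction of the five-loop splitting functions from Mellin moments.

\end{document}
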